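\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Counting Empty Squares in Arbitrary Orientation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bae and Yoon proved that $n$ points in general position in the plane admit
between $\Omega(n)$ and $O(n^2)$ empty squares with four contact pairs,
and between $0$ and $O(n^2)$ empty squares with four contact points,
and that all these bounds are tight.
We give a short, self-contained proof of these results, with the explicit upper bound $48n^2$.
It uses no Voronoi diagrams, Delaunay triangulations, or Davenport--Schinzel sequences.
We cut the circle of directions around each point into fewer than $14n$ arcs.
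The squares with one point inside each side map injectively to the arcs,
and all other squares are counted at the endpoints of the arcs.
\end{abstract}

\section{Introduction} \label{sec:intro}

This paper returns to a question of Bae and Yoon~\cite{BY}:
\begin{quote}
\textit{A square may be translated, rotated, and scaled freely, but it must keep
$n$ given points out of its interior. In how many positions can it touch four of them?}
\end{quote}
One may count either the points touched or the \emph{contact pairs}, which are
the incidences between points and sides; a point at a corner gives two pairs.
For points in general position, Bae and Yoon showed that the number of empty squares
with four contact pairs ranges from $\Theta(n)$ to $\Theta(n^2)$,
and the number with four contact points from $0$ to $\Theta(n^2)$.
We reprove these two theorems in full, under the same general position assumption.
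We do not treat the algorithms of~\cite{BY}.

The difficult part is the quadratic upper bound.
The original proof follows the $L_\infty$ Voronoi diagram while the axes turn.
It determines the edges at each of twelve types of vertices,
works out how the diagram changes at each of nine types of squares,
and uses Davenport--Schinzel sequences to bound a lower envelope.
We replace this by two short arguments.
\begin{enumerate}[(1)]
\item The largest empty square with a given corner runs through at most $14(n-1)$
\emph{pieces} in a full turn (Lemma~\ref{lem:pieces}).
Apart from a linear number of exceptions, each piece begins by shutting a competitor out
for the next $\pi/8$ radians, or does so when the turn is reversed.
\item An empty square with one point inside each side can be assigned a piece of its own
(Lemma~\ref{lem:nonstapled}).
Injectivity comes from comparing two rectangles in one fixed orientation
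(Lemma~\ref{lem:frame}), so we never need to know what happens when a piece ends.
\end{enumerate}
No result from the literature is used in the proofs.

\paragraph*{Related work.}

The plan of first counting placements with a corner on an obstacle, by a lower envelope,
and then charging the other placements to them appears in the work of
Chew and Kedem~\cite{CK} on similar copies of a convex polygon.
They show that the Delaunay edges witnessed by such corner placements
enclose all other Delaunay edges in faces of bounded size.
Our frames play the role of these faces, though we define and use them without a triangulation.
Related near-quadratic bounds for moving points are due to Chew~\cite{Chew} and
Agarwal et al.~\cite{AKRS}.

Bae and Yoon~\cite{BY} obtained the exact order of growth for squares.
From them we take the terminology, the curves of Section~\ref{sec:corner},
the shrinking step in Lemma~\ref{lem:stapled}, and the nearest-neighbor argument of
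Lemma~\ref{lem:nn}. Our two extremal examples are variants of theirs,
verified in a way that survives perturbation into general position.
Eom, Lee, and Ahn~\cite{ELA} later proved a quadratic bound for every fixed convex polygon,
building on the Delaunay analysis of~\cite{CK}.
Both \cite{BY} and \cite{ELA} get a linear envelope by grouping the curves according to
their domains, bounding each group by a Davenport--Schinzel sequence of order two
as in Hershberger~\cite{Her}, and merging the groups.
Lemma~\ref{lem:pieces} also relies on the lengths of the domains, but counts directly.

Section~\ref{sec:pre} fixes the definitions, and Section~\ref{sec:tools} introduces
pieces and frames. The two theorems are stated and proved in Section~\ref{sec:4sq}.

\section{Preliminaries} \label{sec:pre}

Let $P$ be a set of $n\geq 2$ points in the plane.
Squares and rectangles are closed, have positive area, and may have any orientation.
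They are \emph{empty} if their interior misses $P$.
A \emph{contact point} is a point of $P$ on the boundary, and a \emph{contact pair}
consists of a contact point and a closed side containing it.
As in~\cite{BY}, we assume that $P$ is in \emph{general position}:
\begin{quote}
\textit{Every square, empty or not, has at most four contact pairs.}
\end{quote}
The next lemma is needed only for the two examples.

\begin{lemma} \label{lem:perturb}
Any $n$ points can be put in general position by an arbitrarily small perturbation.
\end{lemma}
\begin{proof}
A square has four parameters. Given the square, a point that belongs to $j\in\{0,1,2\}$
contact pairs has $2-j$ parameters. So the $n$-tuples that admit a square with at least five
contact pairs lie in finitely many smooth images of spaces of dimension at most $4+2n-5$.
They form a null set in $\Real^{2n}$.
\end{proof}

A \emph{$4$-square} is an empty square with four contact pairs.
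We call it \emph{anchored} if one of its corners is in $P$.
Otherwise it has four contact points and is called a \emph{$(4,4)$-square}.
By general position, every empty square with four contact points is a $(4,4)$-square.
A $(4,4)$-square is \emph{stapled} if two contact points share a side,
and \emph{non-stapled} if there is one on each side.

We write $x_\theta(q)$ and $y_\theta(q)$ for the coordinates of a point $q$ after the axes
are turned counterclockwise by $\theta$ about the origin.
These are \emph{sinusoids}, that is, functions of the form $A\cos\theta+B\sin\theta$.
Unless a sinusoid vanishes identically, its consecutive zeros are $\pi$ apart
and it changes sign at each of them.

\section{Empty Squares, Pieces, and Frames} \label{sec:tools}

\subsection{Squares with a fixed corner} \label{sec:corner}

Fix $p\in P$ and take it as the origin. Every square with corner $p$ can be written uniquely as
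\[
 Q_p(\theta,r)=\{z : 0\leq x_\theta(z)\leq r,\ 0\leq y_\theta(z)\leq r\},
 \qquad \theta\in\Real/2\pi\mathbb{Z},\quad r>0 .
\]
Each $q\in P\setminus\{p\}$ defines two partial functions of $\theta$, called \emph{curves}:
\[
 x_\theta(q)\ \text{ where } 0<y_\theta(q)<x_\theta(q),
 \qquad\text{and}\qquad
 y_\theta(q)\ \text{ where } 0<x_\theta(q)<y_\theta(q).
\]
Their domains are two adjacent open arcs of length $\pi/4$.
Thus there are $2(n-1)$ curves, and their domains have at most $3(n-1)$ endpoints,
which we call \emph{special} angles.
If $\theta$ is not special, then $Q_p(\theta,r)$ is empty exactly when no curve has value less
than $r$ at $\theta$, and its contact pairs other than the two of $p$ correspond to the
curves with value $r$.

Different curves come from different sinusoids, since $x_\theta(q)\equiv y_\theta(q')$
would make $p,q,q'$ three corners of a square.
Hence there are only finitely many \emph{ties}, meaning non-special angles at which
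two curves attain the minimum of all curves defined there.
The special angles and the ties are the \emph{events} of $p$.
They cut the circle into equally many open arcs, the \emph{pieces} of $p$.
Pieces of different points are regarded as different.

Along a piece, the set of defined curves is constant, and the lowest of them, if there is any,
is unique and constant. In geometric terms:
\begin{itemize}
\item[$(\ast)$] \textit{Suppose that, at one angle $\theta$ of a piece, an empty square
$Q_p(\theta,r)$ has a contact point $q\neq p$. Then throughout the piece, the largest
empty square $Q_p(\theta,\cdot)$ meets $P$ in $p$ and $q$ only, and $q$ stays in the
relative interior of the same side, which is not incident to $p$.}
\end{itemize}

\begin{lemma} \label{lem:pieces}
Each $p\in P$ has at most $14(n-1)$ pieces, and hence at most $14(n-1)$ events.
\end{lemma}
\begin{proof}
At most $6(n-1)$ pieces have a special endpoint.
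Let $(\alpha,\beta)$ be a piece with ties at both ends, and let $f$ be its lowest curve.
The domain of $f$ contains $[\alpha,\beta]$ and has length $\pi/4$, so it contains
$[\alpha,\alpha+\pi/8]$ or $[\beta-\pi/8,\beta]$.

In the first case, charge the piece to a curve $g$ that ties with $f$ at $\alpha$.
The sinusoid $g-f$ is zero at $\alpha$ and positive just afterwards, so it is positive on
$(\alpha,\alpha+\pi)$. Therefore $g$ attains the minimum at $\alpha$ but nowhere in
$(\alpha,\alpha+\pi/8]$. The pieces charged to $g$ thus start more than $\pi/8$ apart,
all within the domain of $g$, and so there are at most two of them.
The first case accounts for at most $4(n-1)$ pieces.
So does the second, by reversing the direction of $\theta$.
\end{proof}

\begin{lemma} \label{lem:anchored}
Each $p\in P$ is a corner of at most $17(n-1)$ $4$-squares.
\end{lemma}
\begin{proof}
Let $Q_p(\theta,r)$ be a $4$-square. Then $\theta$ is an event, so at most $14(n-1)$ such
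squares are the largest empty square for their $\theta$.
If $Q_p(\theta,r)$ is not the largest, all its contact points lie on the two nonnegative half-axes.
These contain at most one point $q\in P\setminus\{p\}$, because the smallest square
$Q_p(\theta,\cdot)$ containing two such points would have at least five contact pairs.
So $q$ is a corner and $r=|pq|$.
This adds at most one square for each of the at most $3(n-1)$ special angles.
\end{proof}

\subsection{Frames}

Let $R$ be a rectangle that contains exactly four points of $P$, one in the relative interior
of each side. Let $o$ be a corner of $R$, and let $p,q$ be the contact points on the sides
through $o$. The \emph{bracket} of $R$ at $o$ is the square of side length
$\max\{|op|,|oq|\}$ with corner $o$ and two sides along the rays $op$ and $oq$.
Whichever of $p,q$ is farther from $o$ is a corner of the bracket.
The bracket contains the segments $op$ and $oq$, so the four brackets cover the boundary of $R$.

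We call $R$ a \emph{frame} if each bracket meets $P$ only in its own two points;
see Figure~\ref{fig:frame}(a).
Every non-stapled $(4,4)$-square is a frame, since each of its brackets is contained in it
and meets only two of its sides.

\begin{figure}[tbh]
\centering
\begin{tikzpicture}[scale=0.85]
 \filldraw[fill=black!12,dashed] (0,0) rectangle (1.7,1.7);
 \draw[thick] (0,0) rectangle (4,3);
 \foreach \x/\y in {0/1,1.7/0,4/1.2,2.3/3} \fill (\x,\y) circle (2.2pt);
 \node[below left] at (0,0) {$o$};
 \node[below] at (1.7,0) {$p$};
 \node[left] at (0,1) {$q$};
 \node at (2,-1.3) {(a)};
 \begin{scope}[xshift=7cm]
  \filldraw[fill=black!12,dashed] (0,-0.8) rectangle (2.8,2);
  \draw[thick] (0,0) rectangle (2.2,3.2);
  \draw[thick] (0,0) rectangle (4,2);
  \foreach \x/\y in {0/1,1/0,2.8/2,2.2/2.6} \fill (\x,\y) circle (2.2pt);
  \node[left] at (0,1) {$d$};
  \node[below] at (1,0) {$c$};
  \node[above right] at (2.8,2) {$a'$};
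  \node[right] at (2.2,2.6) {$b$};
  \node at (0.4,2.8) {$R$};
  \node at (3.55,0.4) {$R'$};
  \node at (2,-1.3) {(b)};
 \end{scope}
\end{tikzpicture}
\caption{(a) A frame and its bracket at $o$.
(b) The situation excluded in Lemma~\ref{lem:frame}; here the top-left bracket of $R'$ contains $c$.}
\label{fig:frame}
\end{figure}

\begin{lemma} \label{lem:frame}
Two frames that share a corner and the contact points on the two sides through it are equal.
\end{lemma}
\begin{proof}
Choose coordinates so that the frames are $R=[0,w]\times[0,h]$ and $R'=[0,w']\times[0,h']$,
with a common bottom point $c$ and a common left point $d$. Suppose $R\neq R'$.
Neither contains the other, as the larger would have a contact point of the smaller in its interior.
So we may assume $w<w'$ and $h'<h$; see Figure~\ref{fig:frame}(b).

The top point $a'$ of $R'$ is not interior to $R$, so its $x$-coordinate is at least $w$.
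The top-left bracket of $R'$ therefore has side length at least $w$.
It misses $c$, which forces $w<h'$.
In the same way, the right point $b$ of $R$ has $y$-coordinate at least $h'$,
so the bottom-right bracket of $R$ has side length at least $h'$.
It misses $d$, which forces $h'<w$, a contradiction.
\end{proof}

\section{Number of \texorpdfstring{$4$}{4}-Squares} \label{sec:4sq}

We can now prove the two theorems of Bae and Yoon, with explicit constants
that we have not tried to optimize.

\begin{theorem} \label{thm:4sq}
Any $n\geq2$ points in general position have at least $n/2$ and at most $48n(n-1)$ $4$-squares.
Both bounds are attained up to a constant factor.
\end{theorem}

\begin{theorem} \label{thm:44sq}
Any $n$ points in general position have at most $31n(n-1)$ empty squares with four contact points.
For every $n\geq4$, some such set has at least $\lfloor (n-2)^2/4\rfloor$ of these squares,
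and some such set has none.
\end{theorem}

\subsection{Upper bounds}

We begin with the example showing that a quadratic bound is the best possible.

\begin{lemma} \label{lem:many}
For every $n\geq4$, some set of $n$ points in general position has at least
$\lfloor (n-2)^2/4\rfloor$ $(4,4)$-squares.
\end{lemma}
\begin{proof}
Take $p_i=(i,-i)$ for $1\leq i\leq\lfloor n/2\rfloor$ and
$q_j=(2n+j,2n-j)$ for $1\leq j\leq\lceil n/2\rceil$. Let $|\theta|\leq\pi/8$.
Along each sequence, $x_\theta$ strictly increases and $y_\theta$ strictly decreases.
Moreover, every $q_j$ exceeds every $p_i$ in both $x_\theta$ and $y_\theta$, because the angle
between $q_j-p_i$ and $(1,1)$ is less than $\arctan(1/4)<\pi/8$.
So there is an empty rectangle, parallel to the turned axes, with
$p_i$, $p_{i+1}$, $q_j$, $q_{j+1}$ inside its left, bottom, top, and right sides, respectively.
Its width minus its height is
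\[
 x_\theta(q_{j+1}-p_i)-y_\theta(q_j-p_{i+1})=2(j-i)\cos\theta+(4n-2)\sin\theta .
\]
As $|j-i|<n/2$, this is negative at $\theta=-\pi/8$ and positive at $\theta=\pi/8$.

All these inequalities are strict and $\theta$ ranges over a compact interval,
so they survive a small perturbation into general position (Lemma~\ref{lem:perturb}).
By continuity, each of the $(\lfloor n/2\rfloor-1)(\lceil n/2\rceil-1)$ rectangles is then
a square for some $\theta$. These squares have different sets of contact points.
\end{proof}

Now let $P$ be any set of $n$ points in general position.
Lemma~\ref{lem:anchored} bounds the number of anchored $4$-squares,
so only the $(4,4)$-squares remain.

\begin{lemma} \label{lem:stapled}
There are at most as many stapled $(4,4)$-squares as anchored $4$-squares.
\end{lemma}
\begin{proof}
Let $S$ be a stapled $(4,4)$-square. Its contact points cannot all lie on two sides.
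If they did, we could shrink $S$ towards the common corner of these sides, or slide it along
them if they are parallel, until a point reached a corner and gave a fifth contact pair.
So exactly one side has two contact points, and it meets a side with one contact point
at some corner $o$.

Shrink $S$ towards $o$ until one of these three points reaches a corner.
The result $H$ is an anchored $4$-square. It determines $o$: this is the only corner of $H$
outside $P$ at which the side with two contact points meets another side with a contact point.
In turn, $S$ is the largest empty square obtained by dilating $H$ about $o$,
since its fourth contact point lies inside a side not incident to $o$.
Thus $S\mapsto H$ is injective.
\end{proof}

\begin{lemma} \label{lem:nonstapled}
There are at most as many non-stapled $(4,4)$-squares as pieces.
\end{lemma}
\begin{proof}
Let $S$ be a non-stapled $(4,4)$-square. Turn the line of each side counterclockwise by $t$
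about its contact point, and let $R(t)$ be the rectangle bounded by the four lines.
Since $R(0)=S$ is a frame, so is $R(t)$ for small $t$.
Each bracket of $R(t)$ is then an empty square $Q_p(\theta,r)$ with a second contact point $q$,
and $\theta$ grows with $t$ at unit speed.
There are finitely many events, and $q$ can be a corner as well only at a special angle.
So for all small $t>0$, the corner $p$ is fixed and $\theta$ lies in a single piece of $p$.
\emph{Of the four pieces obtained in this way, assign to $S$ one that ends first}, say at time $T$.
Note that $0<T\leq\pi/4$, as the piece lies in the domain of a curve.

For $0<t<T$, property $(\ast)$ shows that each bracket contains only its own two points
and that neither of them is at the corresponding corner of $R(t)$.
So no contact point leaves the relative interior of its side.
No other point enters $R(t)$, because the brackets cover its boundary.
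Hence $R(t)$ is a frame for $0\leq t<T$.

Suppose that $S'$, with rectangles $R'(t)$ and time $T'$, is assigned the same piece.
For small $\varepsilon>0$, the frames $R(T-\varepsilon)$ and $R'(T'-\varepsilon)$
have a common bracket, with the same $p$ and $q$.
It belongs to the same corner of both frames, namely the foot of the perpendicular from $p$
to the side of the bracket containing $q$.
By Lemma~\ref{lem:frame} the frames are equal, and turning back gives $S'=R(T-T')$.

The width of $R(t)$ minus its height is a sinusoid in $t$ that vanishes at $0$ and at $T-T'$.
It does not vanish identically. Indeed, within a quarter turn some contact point reaches a corner,
and at the first such moment $R(t)$ has at least five contact pairs, so it is not a square.
Since $|T-T'|<\pi$, we get $T=T'$ and $S'=S$.
\end{proof}

By Lemmas~\ref{lem:pieces} and~\ref{lem:anchored}, there are at most $14n(n-1)$ pieces and
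at most $17n(n-1)$ anchored $4$-squares.
Lemmas~\ref{lem:stapled} and~\ref{lem:nonstapled} then give at most $31n(n-1)$ $(4,4)$-squares,
and at most $48n(n-1)$ $4$-squares in all.
With Lemma~\ref{lem:many}, this establishes the upper bounds of both theorems and their tightness.

\subsection{Lower bounds}

\begin{lemma} \label{lem:nn}
Any set of $n\geq2$ points has at least $n/2$ $4$-squares.
\end{lemma}
\begin{proof}
Let $q$ be a Euclidean nearest neighbor of $p$ in $P$.
Every point of the square with diagonal $pq$, except $q$, is closer to $p$ than $q$ is.
So this square meets $P$ in $p$ and $q$ only, and it is a $4$-square.
Each square arises from at most two choices of $p$.
\end{proof}

\begin{lemma} \label{lem:few}
For every $n\geq3$, some set of $n$ points in general position has $O(n)$ $4$-squares
and no $(4,4)$-square.
\end{lemma}
\begin{proof}
For distinct points $p,q$, consider the two isosceles right triangles with hypotenuse $pq$.
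Any square $S$ containing $p$ and $q$ contains one of them.
To see this, apply a similarity so that $S$ is axis-parallel, $p=(0,0)$, and $q=(2,2s)$ with
$0\leq s\leq1$. The apexes of the triangles are $(1-s,s+1)$ and $(1+s,s-1)$.
The $x$-range of $S$ includes $[0,2]$. Its $y$-range has length at least $2$ and contains $s$,
so it contains $s+1$ or $s-1$. Thus $S$ contains an apex, and with it a triangle.

Now put $g(x)=x(n+1-x)$ and $p_i=(i,(-1)^i\varepsilon g(i))$ for $1\leq i\leq n$.
These points alternate between the lower and upper boundaries of the strictly convex region
$|y|\leq\varepsilon g(x)$.
If $j\geq i+3$, then $p_{i+1}$ and $p_{i+2}$ lie strictly on opposite sides of the chord $p_ip_j$.
As $\varepsilon\to0$, they tend to relative interior points of the limiting chord.
So for small $\varepsilon>0$, both triangles with hypotenuse $p_ip_j$ have a point of the set
in their interior, for all such $i,j$.
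This remains true after a small perturbation into general position.

Hence no empty square contains both $p_i$ and $p_j$ when $j\geq i+3$, and in particular
there is no $(4,4)$-square.
Every $4$-square is also a $4$-square of one of the $n-2$ sets $\{p_i,p_{i+1},p_{i+2}\}$,
and each of these has $O(1)$ $4$-squares by the upper bound already proved.
\end{proof}

Lemmas~\ref{lem:nn} and~\ref{lem:few} give the lower bounds and their tightness,
which completes the proof of Theorems~\ref{thm:4sq} and~\ref{thm:44sq}.

\begin{thebibliography}{9}

\bibitem{AKRS}
P.~K. Agarwal, H.~Kaplan, N.~Rubin, and M.~Sharir.
Kinetic Voronoi diagrams and Delaunay triangulations under polygonal distance functions.
\emph{Discrete Comput. Geom.}, 54:871--904, 2015. arXiv:1404.4851.

\bibitem{BY}
S.~W. Bae and S.~D. Yoon.
Empty squares in arbitrary orientation among points.
In \emph{Proc. 36th International Symposium on Computational Geometry (SoCG 2020)},
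LIPIcs 164, pages 13:1--13:17, 2020. Full version: arXiv:1911.12988.

\bibitem{Chew}
L.~P. Chew.
Near-quadratic bounds for the $L_1$ Voronoi diagram of moving points.
In \emph{Proc. 5th Canadian Conference on Computational Geometry}, pages 364--369, 1993.

\bibitem{CK}
L.~P. Chew and K.~Kedem.
A convex polygon among polygonal obstacles: placement and high-clearance motion.
\emph{Comput. Geom.}, 3:59--89, 1993.

\bibitem{ELA}
T.~Eom, S.~Lee, and H.-K. Ahn.
Largest similar copies of convex polygons amidst polygonal obstacles.
arXiv:2012.06978, 2020.

\bibitem{Her}
J.~Hershberger.
Finding the upper envelope of $n$ line segments in $O(n\log n)$ time.
\emph{Inform. Process. Lett.}, 33:169--174, 1989.

\end{thebibliography}

\end{document}
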